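\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\HH}{\mathbb H}
\DeclareMathOperator{\Id}{Id}

\title{A minimum principle for stability-preserving semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Wei's classification of the real and complex
generators of stability-preserving semigroups on polynomials with bounded
coordinate degrees. The coefficient conditions are shown to be necessary
by rescaling a multiple zero. They are sufficient because, in disk
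coordinates, they keep the least modulus of a zero-free polynomial from
decaying faster than exponentially. The proof treats all degree bounds
and both fields at once. Its only tools beyond calculus and linear algebra
are Hurwitz's theorem and the maximum modulus principle.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{intro:section}

P\'olya and Schur \cite{PS14} determined the diagonal operators that keep
real-rooted polynomials real-rooted. In several variables the place of
real-rootedness is taken by \emph{stability}, the absence of zeros in
$\HH^d$, where $\HH=\{z\in\C:\Im z>0\}$. The linear maps that respect
stability were described by Borcea and Br\"and\'en \cite{BB09}. Many of
them come in one-parameter semigroups, as in the quantum Lee--Yang theorem
\cite{SF71} and in symmetric exclusion \cite{BBL09}. Wei \cite{Wei26}
recently found all generators of such semigroups on spaces of bounded
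coordinate degrees. This paper gives a simpler proof of his result.

The classification consists of pointwise conditions on the coefficients
of a differential operator. We use these conditions pointwise as well.
At a point where a suitably normalized stable polynomial is smallest,
its first and second derivatives have definite signs, and the conditions
are exactly what is needed to give every derivative term in the evolution
equation a favorable sign there.

\subsection{The classification}

Let $\kappa=(\kappa_1,\ldots,\kappa_d)$ have positive integer entries, and
let $V_\kappa$ be the space of complex polynomials with
$\deg_{z_j}f\le\kappa_j$ for each $j$. An endomorphism $A$ of $V_\kappa$
can be written in exactly one way as
\begin{equation}\label{intro:canonical}
 A=\sum_{\alpha\le\kappa}P_\alpha(z)\partial^\alpha
\end{equation}
with polynomial coefficients $P_\alpha$. It has \emph{order at most $m$}
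if $P_\alpha=0$ whenever $|\alpha|>m$. It is \emph{real} if it maps real
polynomials to real polynomials; in this way we identify an operator on
the real polynomials in $V_\kappa$ with its complexification.

An operator \emph{preserves stability} if the image of every stable
polynomial is stable or zero, and \emph{preserves real stability} if it
is real and this holds for real stable inputs. It preserves stability
\emph{completely} if it still does so when the inputs may depend on
further variables, on which it acts as the identity. For a polynomial $q$
of degree at most two, set
\[
 J_j(q)=q(z_j)\partial_j-\frac{\kappa_j}{2}q'(z_j).
\]
The two contributions to $z_j^{\kappa_j+1}$ cancel, so $J_j(q)$ is an
endomorphism of $V_\kappa$. The statements to be proved are
\cite[Theorems~1.1 and~1.2]{Wei26}.

\begin{theorem}[Real generators]\label{intro:real}
For a real endomorphism $A$ of $V_\kappa$, the following are equivalent.
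\begin{enumerate}
\item $e^{tA}$ preserves real stability for all $t\ge0$.
\item $e^{tA}$ preserves stability completely for all $t\ge0$.
\item $A$ has order at most two, and $P_\alpha\le0$ on $\R^d$ whenever
$|\alpha|=2$.
\end{enumerate}
If $A$ has order at most two, then $P_{2e_j}$ is a polynomial in $z_j$
alone, of degree at most four, and for $j<k$ the coefficient
$P_{e_j+e_k}$ is a polynomial in $z_j,z_k$ alone, of degree at most two in
each.
\end{theorem}

Thus no inequality is imposed on the lower-order coefficients of a real
generator. In the complex case the relevant conditions on the numbers
$p_\alpha=P_\alpha(y)$, for $y\in\R^d$, are
\begin{equation}\label{intro:signs}
 p_\alpha=0\ \ (|\alpha|\ge3),\qquad
 p_\alpha\in(-\infty,0]\ \ (|\alpha|=2),\qquad
 \Im p_\alpha\ge0\ \ (|\alpha|=1).
\end{equation}
We call $A$ \emph{admissible} if they hold at every $y\in\R^d$.

\begin{theorem}[Complex generators]\label{intro:complex}
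For an endomorphism $A$ of $V_\kappa$, the following are equivalent.
\begin{enumerate}
\item $e^{tA}$ preserves stability for all $t\ge0$.
\item $e^{tA}$ preserves stability completely for all $t\ge0$.
\item $A=R+i\bigl(b\Id+\sum_jJ_j(q_j)\bigr)$, where $R$ is a real operator
satisfying the conditions of Theorem~\ref{intro:real}, $b\in\R$, and each
$q_j$ is a real polynomial of degree at most two with $q_j\ge0$ on $\R$.
\item $A$ is admissible.
\end{enumerate}
When they hold, $\Im P_{e_j}=q_j(z_j)$ and
$\Im P_0=b-\frac12\sum_j\kappa_jq_j'(z_j)$, the imaginary parts being taken
coefficientwise.
\end{theorem}

In \cite[Section~3]{Wei26}, necessity rests on moment estimates for root
clusters, and the degree restrictions on a decomposition of operators by
monomial shifts. Sufficiency is obtained by assembling $A$ from explicit
generators. That step uses Hilbert's theorem on ternary quartics, the
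symbol theorem of \cite{BB09}, Grace--Walsh--Szeg\H{o} polarization, and
the Lie product formula, with a separate family of flows for the imaginary
part. None of these ingredients appears below. The construction in
\cite{Wei26} also yields Gram certificates and a multiaffine lift of each
generator. Those are additional results, and we do not reprove them.

Our necessity argument keeps the test polynomials $(z-y)^\alpha$ of
\cite[Proposition~3.2]{Wei26} and replaces the moment estimates by one
limit. The underlying splitting of a multiple root is classical; compare
Burke and Overton \cite{BO01}. For qubit Hamiltonians, Hofgard
\cite[Section~7]{Hof26} derives the necessary conditions by a related
elementary perturbation of roots, and takes sufficiency from \cite{SF71}.

\subsection{The minimum principle}

For $f\in V_\kappa$ put
\begin{equation}\label{intro:mu}
 \mu(f)=\inf_{z\in\HH^d}\frac{|f(z)|}{\prod_j|z_j+i|^{\kappa_j}}.
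\end{equation}
The main new step is Proposition~\ref{gen:minimum}: for admissible $A$
there is a constant $\gamma$ such that
\[
 \mu(e^{tA}f)\ge e^{-\gamma t}\mu(f)\qquad(f\in V_\kappa,\ t\ge0).
\]
Its proof works at a positive level of $\mu$, so it never meets a zero of
$e^{tA}f$, and multiple zeros need no attention.

The argument follows the first-contact proof of the parabolic minimum
principle \cite{PW67}. The usual semidefiniteness of the principal part is
replaced by a sign condition on each of its entries, which is possible
because the Gauss--Lucas computation controls the second derivatives one
by one. That computation is a standard tool in Lee--Yang theory; see Lieb
and Sokal \cite{LS81}. Our use of the logarithmic derivative at an
extremum of the modulus is the idea of Jack's lemma \cite{Jack71}. For a
particular heat flow, a lower bound for the modulus on a closed polydisk
is propagated in \cite[Lemma~4.4]{PR26} by following roots in one
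variable.

\subsection{Organization}

Section~\ref{pre:section} fixes conventions and records the elementary
properties of $\mu$. Section~\ref{gen:section} proves both theorems.

\section{Stable polynomials and rotations}\label{pre:section}

\subsection{Conventions}

We write $\D$ for the open unit disk and use multi-index notation, with
all multi-indices bounded by $\kappa$. Applied to $z^\beta$, the identity
\eqref{intro:canonical} reads
$Az^\beta=\beta!P_\beta+\sum_{\alpha\le\beta,\,\alpha\ne\beta}
P_\alpha\partial^\alpha z^\beta$.
This triangular system has a unique solution, which justifies
\eqref{intro:canonical}. Let $\Re A$ and $\Im A$ be the real operators
obtained by taking real and imaginary parts of the matrix of $A$ in the
monomial basis. By uniqueness, their coefficients are $\Re P_\alpha$ and
$\Im P_\alpha$.

We use Hurwitz's theorem in the following form: a locally uniform limit of
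zero-free holomorphic functions on a connected open subset of $\C^n$ is
zero-free or identically zero. Since $e^{tA}$ is invertible, it never
sends a stable polynomial to zero.

\subsection{Disk coordinates and rotations}

Put $w_j=(1+iz_j)/(1-iz_j)$, so that $z\mapsto w$ maps $\HH^d$ onto
$\D^d$. The polynomials
$\prod_j(1+iz_j)^{\alpha_j}(1-iz_j)^{\kappa_j-\alpha_j}$ form a basis of
$V_\kappa$. Hence
\[
 f(z)=\prod_j(1-iz_j)^{\kappa_j}\,\widehat f(w)
\]
defines a linear automorphism $f\mapsto\widehat f$ of $V_\kappa$. The
polynomial $f$ is stable exactly when $\widehat f$ has no zero in $\D^d$,
and
\begin{equation}\label{pre:mu-disk}
 \mu(f)=\min_{w\in\overline\D{}^d}|\widehat f(w)|.
\end{equation}
In particular, $\mu$ is continuous on $V_\kappa$.

For $\theta\in\R^d$ write $c_j=\cos\theta_j$ and $s_j=\sin\theta_j$, and
define a real endomorphism $U_\theta$ of $V_\kappa$ by
\[
 (U_\theta f)(z)=\prod_j(c_j-s_jz_j)^{\kappa_j}\,
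 f\Bigl(\frac{c_1z_1+s_1}{c_1-s_1z_1},\ldots,
        \frac{c_dz_d+s_d}{c_d-s_dz_d}\Bigr).
\]
Since $(c_j-s_jz_j)\pm i(c_jz_j+s_j)=e^{\pm i\theta_j}(1\pm iz_j)$, this is
a rotation in disk coordinates:
\begin{equation}\label{pre:rotation}
 \widehat{U_\theta f}(w)=e^{-i\kappa\cdot\theta}\,
 \widehat f(e^{2i\theta_1}w_1,\ldots,e^{2i\theta_d}w_d).
\end{equation}
Consequently $U_\theta^{-1}=U_{-\theta}$ and
$U_{\theta+\pi e_j}=(-1)^{\kappa_j}U_\theta$.

\begin{lemma}\label{pre:mu}
Let $f\in V_\kappa$.
\begin{enumerate}
\item For every $\theta$ we have
$\mu(f)=\mu(U_\theta f)\le|(U_\theta f)(0)|$.
\item If $\mu(f)>0$, then $\mu(f)=|(U_\theta f)(0)|$ for some $\theta$.
\item If $f$ is stable, it is a limit of polynomials in $V_\kappa$ with
$\mu>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The point $z=0$ corresponds to $w=(1,\ldots,1)$, so
\[
 |(U_\theta f)(0)|=|\widehat f(e^{2i\theta_1},\ldots,e^{2i\theta_d})|.
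\]
With \eqref{pre:mu-disk} and \eqref{pre:rotation}, this gives (1). If
$\mu(f)>0$, the maximum modulus principle, applied to $1/\widehat f$ in one
variable at a time, shows that the minimum in \eqref{pre:mu-disk} is
attained on the torus. This gives (2). For (3), replace $\widehat f(w)$ by
$\widehat f(rw)$ and let $r\uparrow1$.
\end{proof}

\section{Proof of the generator classification}\label{gen:section}

We first show that a generator is admissible. A single computation with
the rotations $U_\theta$ then gives the degree bounds and carries the sign
conditions to every point of the torus. Finally, the minimum principle
shows that every admissible operator is a generator.

\subsection{Rescaling and necessity}

\begin{proposition}\label{gen:necessity}
If $e^{tA}f$ is stable for every real stable $f\in V_\kappa$ and every
$t\ge0$, then $A$ is admissible.
\end{proposition}

\begin{proof}
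Fix $y\in\R^d$ and $\alpha$ with $m=|\alpha|\ge1$. The polynomial
$f=(z-y)^\alpha$ is real stable, and $(Af)(y)=\alpha!P_\alpha(y)$. Let
$\mathbf1=(1,\ldots,1)$. For $\varepsilon>0$, the function
\[
 \zeta\longmapsto
 \varepsilon^{-m}\bigl(e^{\varepsilon^mA}f\bigr)(y+\varepsilon\zeta\mathbf1)
 =\zeta^m+(Af)(y+\varepsilon\zeta\mathbf1)+O(\varepsilon^m)
\]
has no zero in $\HH$. As $\varepsilon\downarrow0$ it converges locally
uniformly to $\zeta^m+p$, where $p=\alpha!P_\alpha(y)$. By Hurwitz's
theorem, every root of $\zeta^m+p$ satisfies $\Im\zeta\le0$.

For $m=1$ this says that $\Im p\ge0$. For $m=2$ the roots are opposite,
hence real, so $p\le0$. For $m\ge3$ it forces $p=0$, because a regular
$m$-gon centered at the origin has a vertex in $\HH$.
\end{proof}

\subsection{Rotated coefficients and degree bounds}

For an endomorphism $A$, define
\[
 A_\theta=U_\theta AU_{-\theta},\qquad
 a_\alpha(\theta)=\frac1{\alpha!}(A_\theta z^\alpha)(0).
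\]
Expanding $g\in V_\kappa$ in monomials gives
\begin{equation}\label{gen:taylor}
 (A_\theta g)(0)=\sum_\alpha a_\alpha(\theta)\,\partial^\alpha g(0).
\end{equation}
Each $a_\alpha$ is continuous and has period $\pi$ in every variable, so
it is bounded.

\begin{lemma}\label{gen:rotated}
Suppose that $A$ has order at most $m$ and that $|\alpha|\ge m$. For
$\theta\in(-\pi/2,\pi/2)^d$ and $y_j=\tan\theta_j$,
\begin{equation}\label{gen:covariance}
 a_\alpha(\theta)=\frac{P_\alpha(y)}{\prod_j(1+y_j^2)^{\alpha_j}}.
\end{equation}
In particular, $\deg_{z_j}P_\alpha\le2\alpha_j$ for every $j$.
\end{lemma}

\begin{proof}
We have $U_{-\theta}z^\alpha=(z-y)^\alpha h(z)$, where
\[
 h(z)=\prod_jc_j^{\alpha_j}(c_j+s_jz_j)^{\kappa_j-\alpha_j},
 \qquad h(y)=\prod_jc_j^{2\alpha_j-\kappa_j}.
\]
The derivative $\partial^\beta[(z-y)^\alpha h]$ vanishes at $y$ unless
$\beta\ge\alpha$. If $\beta\ge\alpha$ and $\beta\ne\alpha$, then
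$|\beta|>m$ and $P_\beta=0$. Hence
$(AU_{-\theta}z^\alpha)(y)=\alpha!P_\alpha(y)h(y)$. Now
$(U_\theta g)(0)=g(y)\prod_jc_j^{\kappa_j}$ for every $g$, and
$c_j^2=(1+y_j^2)^{-1}$. This proves \eqref{gen:covariance}.

Since $a_\alpha$ is bounded, $P_\alpha(y)=O(|y_j|^{2\alpha_j})$ as
$y_j\to\infty$ with the other real coordinates fixed. The coefficients of
the higher powers of $z_j$ therefore vanish on $\R^{d-1}$, and so vanish
identically.
\end{proof}

\begin{corollary}\label{gen:rotated-signs}
If $A$ is admissible, then the numbers $p_\alpha=a_\alpha(\theta)$ satisfy
\eqref{intro:signs} for every $\theta\in\R^d$.
\end{corollary}

\begin{proof}
By continuity and periodicity we may assume
$\theta\in(-\pi/2,\pi/2)^d$. For $|\alpha|\ge2$, apply
\eqref{gen:covariance} to $A$ with $m=2$. For $|\alpha|=1$, apply it to
$\Im A$ with $m=1$. This operator has order at most one, and its rotated
coefficients are $\Im a_\alpha(\theta)$ because $U_\theta$ is real.
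\end{proof}

\subsection{The minimum principle and sufficiency}

The next lemma supplies the signs that are paired with
\eqref{intro:signs}.

\begin{lemma}\label{gen:derivatives}
Let $g\in V_\kappa$ satisfy $\mu(g)=|g(0)|>0$. Then there are $r_j>0$ such
that, for all $j$ and $k$,
\[
 \frac{\partial_jg(0)}{g(0)}=-ir_j,\qquad
 \Re\frac{\partial_k\partial_jg(0)}{g(0)}\le0.
\]
\end{lemma}

\begin{proof}
Let $h$ be any polynomial with no zero in $\overline\HH{}^d$. Fix all
variables but $z_k$ in $\overline\HH$. The roots $\lambda$ of the resulting
polynomial in $z_k$ lie in the open lower half-plane, so
\begin{equation}\label{gen:lucas}
 \Im\frac{\partial_kh}{h}=\sum_\lambda\Im\frac1{z_k-\lambda}\le0
 \qquad(z_k\in\overline\HH).
\end{equation}
The inequality is strict if that polynomial is nonconstant.

By \eqref{intro:mu} and continuity,
\begin{equation}\label{gen:lower}
 |g(z)|\ge|g(0)|\prod_j|z_j+i|^{\kappa_j}
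 \qquad(z\in\overline\HH{}^d).
\end{equation}
Thus $g$ has no zero in $\overline\HH{}^d$ and, as $\kappa_j\ge1$, it is
nonconstant in $z_j$ for each choice of the other variables in
$\overline\HH$. By \eqref{gen:lucas}, $\Im(\partial_jg/g)<0$ throughout
$\overline\HH{}^d$. It also follows from \eqref{gen:lower} that
$x\mapsto\log|g(xe_j)|$ has a minimum on $\R$ at $x=0$. Hence
$\partial_jg(0)/g(0)$ has real part zero, and equals $-ir_j$ with $r_j>0$.

We have just seen that $\partial_jg$ has no zero in $\overline\HH{}^d$, so
\eqref{gen:lucas} applies to $h=\partial_jg$. It gives
\[
 \Re\frac{\partial_k\partial_jg(0)}{g(0)}
 =\Re\Bigl(-ir_j\,\frac{\partial_k\partial_jg(0)}{\partial_jg(0)}\Bigr)
 =r_j\,\Im\frac{\partial_k\partial_jg(0)}{\partial_jg(0)}\le0.
 \qedhere
\]
\end{proof}

\begin{proposition}\label{gen:minimum}
Let $A$ be admissible, and choose $\gamma\in\R$ with
$\gamma+\Re a_0(\theta)>0$ for all $\theta$. Then
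\[
 \mu(e^{tA}f)\ge e^{-\gamma t}\mu(f)\qquad(f\in V_\kappa,\ t\ge0).
\]
\end{proposition}

\begin{proof}
Put $f_t=e^{\gamma t}e^{tA}f$, and suppose that $\mu(f_t)<\mu(f)$ for some
$t>0$. Then the continuous function $t\mapsto\mu(f_t)$ takes a value
$\delta$ with $0<\delta<\mu(f)$. Let $\tau>0$ be the first time it does so.
By Lemma~\ref{pre:mu}, there is a $\theta$ for which $g=U_\theta f_\tau$
satisfies $\mu(g)=|g(0)|=\delta$.

Consider $\varphi(t)=(U_\theta f_t)(0)$. For $0\le t<\tau$ we have
$|\varphi(t)|\ge\mu(f_t)>\delta=|\varphi(\tau)|$. Therefore
\[
 \Re\frac{\varphi'(\tau)}{\varphi(\tau)}
 =\frac{d}{dt}\log|\varphi(t)|\Big|_{t=\tau}\le0.
\]
On the other hand, $\varphi'(\tau)=\gamma g(0)+(A_\theta g)(0)$. By
\eqref{gen:taylor}, Corollary~\ref{gen:rotated-signs}, and
Lemma~\ref{gen:derivatives},
\[
 \Re\frac{\varphi'(\tau)}{\varphi(\tau)}
 =\gamma+\Re a_0(\theta)+\sum_jr_j\,\Im a_{e_j}(\theta)
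  +\sum_{|\alpha|=2}a_\alpha(\theta)\,
       \Re\frac{\partial^\alpha g(0)}{g(0)}.
\]
Every term in the two sums is nonnegative, so the right side is positive.
This is a contradiction.
\end{proof}

\begin{corollary}\label{gen:sufficiency}
If $A$ is admissible, then $e^{tA}$ preserves stability completely for all
$t\ge0$.
\end{corollary}

\begin{proof}
Since $a_0$ is bounded, a constant $\gamma$ as in
Proposition~\ref{gen:minimum} exists. A stable $f\in V_\kappa$ is a limit
of polynomials $f_n$ with $\mu(f_n)>0$, by Lemma~\ref{pre:mu}. Each
$e^{tA}f_n$ has $\mu>0$ and is therefore stable. The limit $e^{tA}f$ is
nonzero, so it is stable by Hurwitz's theorem.

A polynomial in further variables lies in some larger space
$V_{(\kappa,\kappa')}$. On that space $A\otimes\Id$ is given by the same
expression \eqref{intro:canonical}, and so is again admissible. The first
part of the proof applies to $e^{t(A\otimes\Id)}=e^{tA}\otimes\Id$.
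\end{proof}

\subsection{The real and complex classifications}

\begin{proof}[Proof of Theorem~\ref{intro:real}]
For real $A$, condition (3) is admissibility. Hence
Proposition~\ref{gen:necessity} gives (1)$\Rightarrow$(3), and
Corollary~\ref{gen:sufficiency} gives (3)$\Rightarrow$(2). The implication
(2)$\Rightarrow$(1) is immediate. The last assertion is the bound
$\deg_{z_j}P_\alpha\le2\alpha_j$ of Lemma~\ref{gen:rotated} with $m=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:complex}]
The same two results give (1)$\Rightarrow$(4)$\Rightarrow$(2), and (2)
contains (1). Reading off the coefficients in (3) gives (4), together with
the stated formulas for $\Im P_{e_j}$ and $\Im P_0$.

It remains to deduce (3) from (4). The operator $R=\Re A$ satisfies
condition (3) of Theorem~\ref{intro:real}, and $\Im A$ has order at most
one. By Lemma~\ref{gen:rotated} with $m=1$, we have
$\Im P_{e_j}=q_j(z_j)$ with $\deg q_j\le2$, and $q_j\ge0$ on $\R$ by
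admissibility. The real endomorphism $\Im A-\sum_jJ_j(q_j)$ has order at
most zero. By Lemma~\ref{gen:rotated} with $m=0$, it is $b\Id$ for some
$b\in\R$.
\end{proof}

\end{document}
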